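\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Tr}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}

\title[Handlebody-links up to six crossings]{Handlebody-links of any Euler characteristic up to six crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the table of irreducible handlebody-links up to six crossings by treating all Euler characteristics $\chi\leq -3$. More generally, we show that the crossing number $c$ of a non-trivial irreducible handlebody-link is at least $2-\chi$, and we classify, for every $c$ and up to ambient isotopy, those with $c=2-\chi$ or $c=3-\chi$.
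\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{handlebody-link} $V\subset S^3$ consists of finitely many disjoint handlebodies, each of positive genus; if connected, it is a \emph{handlebody-knot}. We write $\chi=\chi(V)$ for its Euler characteristic and $E(V)$ for its exterior. Its \emph{type} is $[n_1,\dots,n_k]$, where $n_i$ counts the components of genus $i$. A \emph{spine} of $V$ is a spatial graph having $V$ as a regular neighborhood. The \emph{crossing number} $c=c(V)$ is the least number of crossings in a diagram of a spine, and a diagram attaining it is \emph{minimal}.

We call $V$ \emph{split} if a $2$-sphere in $E(V)$ has parts of $V$ on both sides. A non-split $V$ is \emph{reducible} if some $2$-sphere intersects it in one essential disk; $V$ is then a \emph{$1$-sum} of the handlebody-links on the two sides of the sphere. It is \emph{irreducible} if it is neither split nor reducible. Handlebody-links are \emph{equivalent} if they are ambient isotopic, and $V$ is \emph{chiral} if it is not equivalent to its mirror image.

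Tabulation has so far proceeded one Euler characteristic at a time, $\chi=0$ being the case of classical links. For $\chi=-1$ and $c\leq 6$, Ishii-Kishimoto-Moriuchi-Suzuki \cite{IKMS} list $21$ irreducible handlebody-knots (see also \cite{LL,IKO}), and Bellettini-Paolini-Paolini-Wang \cite{BPPW23} list $17$ irreducible multi-component handlebody-links. The latter authors extend the first table to seven crossings in \cite{BPPW25}. In \cite{BPPW26} they show, with the aid of a computer, that there are $26$ irreducible handlebody-links with $\chi=-2$ and $c\leq 6$. All these counts are up to mirror image. For smaller $\chi$, Wang \cite{Wan} enumerates a special class, the simple Hopf handlebody-knots with $\chi\geq-4$, but we know of no enumeration by crossing number. Our first result settles all the remaining values of $\chi$.

\begin{theorem}\label{teo:six}
Up to equivalence and mirror image, there are exactly seven irreducible handlebody-links with $\chi\leq -3$ and at most six crossings, namely those in Table \ref{tab:six}. Each has crossing number six, and $6_3$ is the only chiral one.
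\end{theorem}

Together with \cite{IKMS,BPPW23,BPPW26}, this removes the restriction on the Euler characteristic from the six-crossing table.

\begin{corollary}\label{cor:all}
Apart from classical links, there are exactly $21+17+26+7=71$ irreducible handlebody-links with at most six crossings, up to equivalence and mirror image.
\end{corollary}

\begin{table}[ht]
\caption{Irreducible handlebody-links with $\chi\leq-3$ up to six crossings. Diagrams are encoded in the Appendix.}
\label{tab:six}
\begin{tabular}{c|ccccccc}
entry & $6_1$ & $6_2$ & $6_3$ & $6_4$ & $6_5$ & $6_6$ & $6_7$\\
\hline
name & $\sC_1$ & $\sD_0$ & $\sT_{2,0}$ & $\sB_{0,2}$ & $\sB_{1,1}$ & $\sA_{1,1,1}$ & $\sH_3$\\
$\chi$ & $-3$ & $-3$ & $-3$ & $-3$ & $-3$ & $-3$ & $-4$\\
type & $[0,0,0,1]$ & $[0,0,0,1]$ & $[0,0,0,1]$ & $[1,0,0,1]$ & $[0,1,1]$ & $[0,3]$ & $[0,0,2]$
\end{tabular}
\end{table}

Theorem \ref{teo:six} is a special case of two results that hold for any number of crossings. For $g\geq 1$, let $\sH_g$ be the exterior of a genus $g$ Heegaard surface of $S^3$. It consists of two genus $g$ handlebodies, and $\sH_1$ is the Hopf link.

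\begin{theorem}\label{teo:bound}
Every irreducible handlebody-link $V$ other than the trivial knot satisfies
\[c(V)\geq 2-\chi(V).\]
Equality holds if and only if $V$ is equivalent to $\sH_g$ for some $g\geq1$.
\end{theorem}

\begin{theorem}\label{teo:families}
The irreducible handlebody-links with $c=3-\chi$ are, up to equivalence and mirror image, precisely those in Table \ref{tab:families}, and the table has no repetitions. The handlebody-knots $\sT_{n,k}$ are chiral, and all other entries are achiral.
\end{theorem}

\begin{table}[ht]
\caption{Irreducible handlebody-links with $c=3-\chi$. The five families are constructed in Subsection \ref{subsec:families}.}
\label{tab:families}
\begin{tabular}{c|c|c|c}
name & parameters & $c$ & genera of the components\\
\hline
$\sA_{p,q,r}$ & $1\leq p\leq q\leq r$ & $2(p+q+r)$ & $p+q,\ p+r,\ q+r$\\
$\sB_{p,q}$ & $p\geq0,\ q\geq1$ & $2(p+q+1)$ & $p+1,\ p+2q$\\
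$\sC_k$ & $k\geq0$ & $2k+4$ & $c-2$\\
$\sD_k$ & $k\geq0$ & $2k+6$ & $c-2$\\
$\sT_{n,k}$ & $n\geq1,\ k\geq0$ & $3n+2k$ & $c-2$
\end{tabular}
\end{table}

For instance, up to mirror image, the genus five handlebody-knot $\sT_{1,2}$ is the only irreducible handlebody-link with seven crossings and $\chi\leq-4$.

Reducible handlebody-links can be handled in the same range. It is conjectured that the crossing number is additive under $1$-sums \cite{BPW}, and that a reducible handlebody-link has a minimal diagram of \emph{connectivity one}, that is, one disconnected by the removal of a single arc \cite{BPPW26}.

\begin{theorem}\label{teo:reducible}
Let $V$ be non-split and reducible with $c(V)\leq 3-\chi(V)$; this includes all cases with $\chi\leq-3$ and $c\leq 6$. Then $V$ has a minimal diagram of connectivity one, and $V$ is a $1$-sum of handlebody-links $V_1,V_2$ with $c(V)=c(V_1)+c(V_2)$.
\end{theorem}

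The proofs use no computer, and only Corollary \ref{cor:all} depends on the earlier tables. The starting point is that $c+\chi$ counts the overpasses of a minimal diagram. When there are three of them, the exterior is a book of $I$-bundles, in the sense of Culler-Shalen \cite{CS}, with an unknotted binding, and we determine how it is embedded.

Several tools are borrowed. Rerouting an overpass is a classical move for links, and overpasses of spatial graphs are studied in \cite{BPV,CP}. The $2$-complex we attach to a diagram is the analogue of the Dehn complex of a link projection \cite[Chapter II.5]{BH}. Our tubes are close to the stabilizations of handlebody decompositions in \cite{IO,Oga}, and their effect on a diagram resembles the looping of \cite{Wan}.

Section \ref{sec:diagram} sets up diagrams and constructs the five families. Completeness of the tables is proved in Section \ref{sec:completeness}. Section \ref{sec:uniqueness} rules out duplicates, except among handlebody-knots of equal genus. Section \ref{sec:irreducibility} proves irreducibility and determines the crossing numbers, and Section \ref{sec:hard} treats the remaining hard cases and concludes the proofs. We work in the PL category.

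\section{Minimal diagrams; chord systems; tubes}\label{sec:diagram}

\subsection{Minimal diagrams}
Diagrams are drawn on $S^2$, and spines may have vertices of any valence. A diagram is \emph{composite} if some circle in $S^2$ meets it only in a vertex $u$ of the spine, and the component of the spine through $u$ has a cycle on each side of the circle. The sphere over such a circle meets $V$ in an essential disk. Hence every irreducible $V$ other than the trivial knot satisfies the following condition:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{.8\textwidth}{$V$ is non-split, is not the trivial knot, and has no composite minimal diagram.}
\end{equation}

\begin{lemma}\label{lm:minimal}
If $V$ satisfies \eqref{eq:star}, then $c\geq1$, and $V$ has a connected minimal diagram $D$, of a spine $G$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each edge of $G$ passes through exactly one crossing, once. Thus $G$ has $c$ \emph{over-edges} and $c$ \emph{under-edges}.
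\item The vertices of $G$ and the over-edges form a forest with $c+\chi$ components, called \emph{over-trees}. Likewise, there are $c+\chi$ \emph{under-trees}.
\item No face of $D$ has two distinct corners at vertices of the same over-tree, or of the same under-tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimal diagram of a spine $G$, pruned so that $G$ has no vertex of valence one. It is connected because $V$ is non-split. Subdivide $G$ so that each edge either passes once through a single crossing or is \emph{flat}, that is, meets no crossing.

Suppose the over-edges and flat edges contain a cycle $Z$. Then $Z$ projects to a simple closed curve and lies above everything it crosses, so it bounds a disk $\Delta$ whose interior misses $G$. If $Z$ is a component of $G$, then $V$ is split or is the trivial knot. Otherwise, let $e$ be an edge of $Z$. Sliding one end of $e$ along the rest of $Z$ and pulling $e$ across $\Delta$ turns $e$ into a small loop without crossings, and does not change $V$. The component of $G-e$ carrying this loop still contains a cycle, as $G$ has no vertex of valence one. The new diagram is therefore composite and has at most $c$ crossings, contrary to \eqref{eq:star}.

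So the over-edges and flat edges form a forest, and by symmetry so do the under-edges and flat edges. In particular $c\geq1$. Contracting the flat edges gives (i). If $v$ vertices remain, then $\chi=v-2c$, and each forest has $v-c=c+\chi$ components. This is (ii).

For (iii), suppose a face has two corners at vertices $u,u'$ of one over-tree, and join these corners by an arc $\alpha$ in the face. If $u=u'$, the circle $\alpha$ has edges at $u$ on both sides. Since every vertex has valence at least two, the component of $G$ through $u$ has a cycle on each side, and $D$ is composite. If $u\neq u'$, then $\alpha$ and the path from $u$ to $u'$ in the over-tree bound a disk $\Delta$, lying above the diagram, whose interior misses $G$. Let $e$ be an edge of this path. Then $G\cup\Delta$ collapses both to $G$ and to $(G-e)\cup\alpha$. The latter is thus a spine of $V$ with a diagram of $c-1$ crossings, a contradiction. Under-trees are treated in the same way.
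\end{proof}

\subsection{Chord systems}
Let $\Gamma\subset S^2$ be a connected graph, possibly a circle. A \emph{chord} is an arc meeting $\Gamma$ exactly in its two end points, its \emph{feet}, which are not vertices. A \emph{chord system} $(\Gamma,\Cc)$ is given by a finite set $\Cc$ of disjoint chords. Thicken each chord to a thin band whose short sides lie in $\Gamma$. Replacing the short sides by the long sides yields a graph $\Gamma^{\Cc}$.

Regard $S^3$ as $S^2\times[-1,1]$ with a cone attached at each end. Let $X(\Gamma,\Cc)\subset S^3$ be the $2$-complex
\[
\bigl(\Gamma\times[0,1]\bigr)\cup\bigl(\text{bands}\times\{0\}\bigr)\cup\bigl(\Gamma^{\Cc}\times[-1,0]\bigr)
\]
together with the cones on $\Gamma\times\{1\}$ and $\Gamma^{\Cc}\times\{-1\}$. Denote its exterior by $V(\Gamma,\Cc)$.

The system also determines a diagram $D(\Gamma,\Cc)$ with one crossing per chord. Put a vertex in each region of $\Gamma\cup\Cc$. For each chord, draw an over-edge across it, joining the vertices on its two sides, and an under-edge along it, joining the vertices beyond its two feet.

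\begin{lemma}\label{lm:diagram}
$V(\Gamma,\Cc)$ is a regular neighborhood of the spatial graph with diagram $D(\Gamma,\Cc)$. If $\Gamma$ has $\beta$ regions, then $\chi(V(\Gamma,\Cc))=\beta-|\Cc|$.
\end{lemma}

\begin{proof}
Let $Q$, $Q^+$, $Q^-$ be the exteriors in $S^2$ of $\Gamma\cup\text{bands}$, $\Gamma$, $\Gamma^{\Cc}$, respectively. Then
\[
V(\Gamma,\Cc)=\bigl(Q^+\times[\tfrac12,1]\bigr)\cup\bigl(Q\times[-\tfrac12,\tfrac12]\bigr)\cup\bigl(Q^-\times[-1,-\tfrac12]\bigr).
\]
The surface $Q$ has one disk for each region of $\Gamma\cup\Cc$. We obtain $Q^+$ from it by adding a $1$-handle across each band, and $Q^-$ by adding a $1$-handle along each band. The cores of these handles are the over- and under-edges. Finally, $Q^+$ consists of $\beta$ disks.
\end{proof}

The following modifications change $X=X(\Gamma,\Cc)$ only by an ambient isotopy.
\begin{enumerate}[label=(M\arabic*)]
\item The bands may be moved to different levels, in any order.
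\item Suppose the level $t\in(-1,1)$ contains no band and meets $X$ in the graph $\Gamma_t$. If $h$ is the end of an isotopy of $S^2$ preserving $\Gamma_t$, then $h$ may be applied to the part of $X$ below this level.
\end{enumerate}
Let $\tau$ be an arc meeting $X$ only in its end points, which are non-singular points of $X$. \emph{Tubing} $X$ along $\tau$ replaces two small disks about these points by the annulus surrounding $\tau$.

\begin{lemma}\label{lm:pair}
Let $a,b\in\Cc$. Suppose that $a$ and an arc $J$ in an edge of $\Gamma$ bound a disk $\Delta$ whose interior misses $\Gamma\cup b$, and that exactly one foot of $b$ lies in $J$. Then there is a system $(\Gamma,\Cc')$ with two chords fewer, and with $\Gamma^{\Cc'}$ isotopic to $\Gamma^{\Cc}$, such that $X(\Gamma,\Cc)$ is isotopic to $X(\Gamma,\Cc')$ tubed along $b\times\{\frac12\}$. If no other chord meets $\Delta$, we may take $\Cc'=\Cc-\{a,b\}$.
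\end{lemma}

\begin{proof}
By (M1), place the band of $b$ at level $\frac23$ and that of $a$ at level $\frac13$. Between them the level graph is $\Gamma^{\{b\}}$. Let $b^*$ be the chord of $\Gamma^{\{b\}}$ that cuts across the band of $b$. The union of $\Delta$ and half of this band is a rectangle with two opposite sides $a,b^*$ and two sides in $\Gamma^{\{b\}}$. So an isotopy of $S^2$, preserving $\Gamma^{\{b\}}$ and supported near $\Delta$ and the band of $b$, carries $a$ to $b^*$ and the band of $a$ onto that of $b$. Let $h$ be its end, and apply (M2).

Now the same rectangle appears at the levels $\frac23$ and $\frac13$, and the level graph just below $\frac13$ is $\Gamma$ again. The two rectangles, with the walls over their long sides, form a tube along $b\times\{\frac12\}$. Take $\Cc'=h(\Cc-\{a,b\})$.
\end{proof}

\subsection{Theta systems and tubes}\label{subsec:theta}
Identify $S^2$ minus its two poles with $(\mathbb R/3\mathbb Z)\times\mathbb R$, with coordinates $(x,y)$ and the north pole at $y=+\infty$. Let $\Theta$ be the theta graph with vertices at the poles and edges $e_j=\{x=j\}$, $j\in\mathbb Z/3\mathbb Z$. Let $R_j$ be the region between $e_j$ and $e_{j+1}$. A chord of $\Theta$ is \emph{returning} if its feet lie on the same edge, and is a \emph{cross chord} otherwise. We call $(\Theta,\Cc)$ a \emph{theta system} if $\Theta^{\Cc}$ is again a theta graph.

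For a theta system, the singular set of $X=X(\Theta,\Cc)$ is the suspension $K$ of the two poles. It is an unknot, called the \emph{binding}, and three sheets of $X$ meet along it. Let $U$ be a thin regular neighborhood of $K$. The \emph{pages} are the components of the surface $\overline{X-U}$, and the \emph{sectors} are the components of $U-X$. Each sector meets the top level in the northern corner of some $R_j$, and we then call it the sector of $R_j$.

A page is built from the disks lying over some of the edges $e_j$, the bands with feet on those edges, and disks below level $0$, each attached along an arc. Hence, if a page $F$ contains $s$ edges and $m$ chords, then
\begin{equation}\label{eq:page}
\chi(F)=s-m,\qquad\text{and $\partial F$ runs $s$ times along $K$.}
\end{equation}

We use two kinds of tubes.
\begin{itemize}
\item A \emph{trivial tube} is added along a small arc parallel into a page. This is the connected sum of the page with an unknotted torus, so up to isotopy it depends only on the page.
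\item A \emph{corner tube} is added along a small arc, in a meridian disk of $U$, that crosses a sector from one sheet to the next. Up to isotopy it depends only on the sector.
\end{itemize}
After adding a tube we shrink $U$ off it. Tubes are small, and can be moved within their page or sector away from earlier tubes. The order in which they are added is thus immaterial.

\begin{lemma}\label{lm:tubes}
Let $(\Theta,\Cc)$ be a theta system and $X=X(\Theta,\Cc)$.
\begin{enumerate}[label=(\roman*)]
\item Adding a trivial or corner tube to $X$ gives, up to isotopy, the complex of a theta system $(\Theta,\Cc\cup\{a,b\})$. For a corner tube in the sector of $R_j$, $b$ is a cross chord in $R_j$.
\item If $\Cc$ has a cross chord in $R_j$, then adding a corner tube in the sector of $R_j$ gives the same complex, up to isotopy, as adding a trivial tube to some page.
\end{enumerate}
\end{lemma}

\begin{proof}
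(i) Every page contains some edge $e_j$. So the tube can be added along $b\times\{\frac12\}$, where $b$ is a small returning or cross chord close to the north pole. Let $a$ be a small chord around one foot of $b$, on the other side of the edge, as in Fig.\ \ref{fig:chords}. Apply Lemma \ref{lm:pair}.

(ii) Let $b\in\Cc$ be the cross chord, and raise its band to level $\frac14$. The arc of the corner tube is isotopic to a parallel copy of $b$ at level $\frac12$, which can be lowered to level $\frac18$. There it is parallel to a long side of the band of $b$, hence parallel into a page.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.52]
\draw[very thick] (0,0)--(0,5);
\draw (0,4) arc (90:-90:1); \node at (1.4,3) {$b$};
\draw (0,3) arc (90:270:1); \node at (-1.4,2) {$a$};
\draw[very thick] (5,0)--(5,5) (7,0)--(7,5);
\draw (5,2.5)--(7,2.5); \node at (6,3) {$b$};
\draw (5,3.5) arc (90:270:1); \node at (3.6,2.5) {$a$};
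\foreach \x/\j in {10/1,12/2,14/3,16/1}{\draw[very thick] (\x,0)--(\x,5); \node at (\x,-.5) {$e_{\j}$};}
\foreach \x in {10,12,14}{\draw (\x,4)--(\x+2,3) (\x,2)--(\x+2,1);}
\end{tikzpicture}
\caption{The chords of a trivial tube, the chords of a corner tube, and the system $\Cc_2$.}
\label{fig:chords}
\end{figure}

\subsection{The five families}\label{subsec:families}
For $n\geq0$, let $\Cc_n$ consist of the $3n$ segments from $(j,2m)$ to $(j+1,2m-1)$, where $j\in\mathbb Z/3\mathbb Z$ and $1\leq m\leq n$. Let $\Cc_{-n}$ be its image under $x\mapsto -x$. Put $X_{\pm n}=X(\Theta,\Cc_{\pm n})$; these two complexes are mirror images.

The feet of $\Cc_n$ cut each edge into segments numbered $0,\dots,2n$ from south to north. In $\Theta^{\Cc_n}$, segment $i\geq1$ of $e_j$ is joined to segment $i-1$ of $e_{j+1}$. Hence $\Theta^{\Cc_n}$ is a theta graph, and $x$ increases by $2n$ along each of its edges. The half-planes on which $x$ is constant are Seifert disks of $K$, so
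\begin{equation}\label{eq:slope}
X_n\cap\partial U\ \text{is a torus link of type $(3,\pm2n)$.}
\end{equation}
The complex $X_0$ consists of three disks bounded by $K$. For $n\geq1$, $X_n$ has a single page, of Euler characteristic $3-3n$.

The entries of Table \ref{tab:families} are the exteriors of the following complexes.
\begin{itemize}
\item $\sA_{p,q,r}$: $X_0$ with $p$, $q$ and $r$ trivial tubes on its three pages.
\item $\sB_{p,q}$: $X_0$ with one corner tube, $p$ trivial tubes on the resulting annular page, and $q$ trivial tubes on the remaining disk.
\item $\sC_k$: $X_0$ with one corner tube in each of two sectors, and $k$ trivial tubes.
\item $\sD_k$: $X_0$ with one corner tube in each of the three sectors, and $k$ trivial tubes.
\item $\sT_{n,k}$: $X_n$ with $k$ trivial tubes.
\end{itemize}
In the last three cases there is only one page. The reflection $\rho$ of $S^3$ in the level $0$ preserves each page and each sector of $X_0$. Composing with $\rho$ if necessary, we can realize any permutation of the pages of $X_0$ by an orientation-preserving homeomorphism. So the choice of pages and sectors above does not matter.

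For the parameters in Table \ref{tab:families}, no page is a disk. By Lemmas \ref{lm:diagram} and \ref{lm:tubes}, each entry has a diagram with the number of crossings $c$ given in the table, and has $\chi=3-c$.

Similarly, a circle with $g$ pairs of chords as in Fig.\ \ref{fig:chords} (left) gives a sphere with $g$ trivial tubes, by Lemma \ref{lm:pair}. So $\sH_g$ has a diagram with $2g=2-\chi(\sH_g)$ crossings.

\section{Completeness}\label{sec:completeness}

\subsection{From minimal diagrams to chord systems}

\begin{lemma}\label{lm:dual}
If $V$ satisfies \eqref{eq:star}, then $c+\chi\geq2$, and $V$ is equivalent to $V(\Gamma,\Cc)$ for a system with $|\Cc|=c$ in which every edge of $\Gamma$ carries a foot. If $c+\chi=2$, then $\Gamma$ and $\Gamma^{\Cc}$ are circles. If $c+\chi=3$, both are theta graphs.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma \ref{lm:minimal}, and let $\Pi$ be its underlying plane graph, with the crossings as additional vertices. Each edge of $\Pi$ is half of an over-edge or of an under-edge. In the dual graph $\Pi^*$, let $\Gamma$ consist of all vertices and the $2c$ edges dual to halves of under-edges. Define $\Gamma'$ in the same way using over-edges.

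Each crossing lies in a quadrilateral face of $\Pi^*$ with two opposite sides in $\Gamma$ and two in $\Gamma'$, and each edge of $\Pi^*$ is a side of exactly one such quadrilateral. Let $\Cc$ consist of the subarcs of the under-edges that traverse these quadrilaterals. Then each edge of $\Gamma$ carries one foot, and $\Gamma^{\Cc}$ is isotopic to $\Gamma'$.

By planar duality, the regions of $\Gamma$ are neighborhoods of the over-trees. So they are $c+\chi$ disks, and $\Gamma$ is connected. The chords cut these regions into pieces containing one vertex of $G$ each. Thus $D(\Gamma,\Cc)=D$, and $V$ is equivalent to $V(\Gamma,\Cc)$ by Lemma \ref{lm:diagram}.

Let $f$ be a face of $D$. Along $\partial f$, vertices of $G$ alternate with crossings, and each corner at a crossing is bounded by one half of an over-edge and one half of an under-edge. Hence the corners of $\Gamma$ at the vertex dual to $f$ correspond bijectively to the corners of $f$ at vertices of $G$. Each lies in the region of the corresponding over-tree. By Lemma \ref{lm:minimal}(iii), no region of $\Gamma$ has two corners at the same vertex.

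Since $\Gamma$ has at least two edges, it follows that $\Gamma$ has no vertex of valence one. So $\Gamma$ is not a tree, and $c+\chi\geq2$. If there are two regions, $\Gamma$ is a circle. If there are three, $\Gamma$ is homeomorphic to a theta graph, a wedge of two circles or a handcuff graph. In the last two, some region has two corners at the same vertex, so $\Gamma$ is a theta graph. The same argument with under-trees applies to $\Gamma'$.
\end{proof}

\subsection{Removing chords}
A theta system is \emph{alternating} if it has no returning chord and, along each edge, the chords at consecutive feet leave to opposite sides.

\begin{lemma}\label{lm:remove}
If a theta system $(\Theta,\Cc)$ is not alternating, then, up to isotopy, $X(\Theta,\Cc)$ is obtained by adding a trivial or corner tube to the complex of a theta system with two chords fewer.
\end{lemma}

\begin{proof}
Suppose first that there is a returning chord $a$. Together with an arc $J$ of an edge, it cuts off a disk $\Delta$ from its region. The graph $\Theta^{\{a\}}$ has a circle component along $\partial\Delta$. As $\Theta^{\Cc}$ is connected, some chord $b$ has exactly one foot on this circle, that is, in $J$. This chord does not enter $\Delta$, for otherwise both its feet would lie in $J$. So Lemma \ref{lm:pair} applies. The tube along $b\times\{\frac12\}$ is trivial if $b$ is returning. If $b$ is a cross chord, it can be slid toward the north pole within its level, and the tube is a corner tube.

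Suppose now that there is no returning chord. Then two consecutive feet on some edge $e$ belong to cross chords $a,b$ in the same region; let $e'$ be the other edge of that region. Raise the band of $a$ by (M1). In $\Theta^{\{a\}}$, slide the foot of $b$ along $e$ to the band of $a$, then along the adjacent long side of the band, and then slightly onto $e'$. No other foot lies on this path, so by (M2) we may change $b$ in this way and keep the other chords fixed. Lowering the band of $a$ again, we obtain a theta system with an isotopic complex and equally many chords, in which $b$ is returning. This is the previous case.
\end{proof}

\subsection{Alternating systems}

\begin{lemma}\label{lm:alternating}
An alternating theta system is isotopic to $(\Theta,\Cc_n)$ for some $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Assume $\Cc\neq\emptyset$. The chords in $R_j$ are parallel cross chords. Let $n_j$ be their number and, if $n_j>0$, let $a_j$ be the northernmost one. The northernmost foot on $e_j$ belongs to $a_{j-1}$ or to $a_j$. No $a_j$ has the northernmost foot on both $e_j$ and $e_{j+1}$, since $\Theta^{\Cc}$ would then have a loop at the north pole.

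Choose $j$ with $n_j>0$. After applying $x\mapsto-x$ and relabeling if necessary, we may assume that the foot of $a_j$ on $e_{j+1}$ is not northernmost. Then $a_{j+1}$ exists and has the northernmost foot on $e_{j+1}$, so its foot on $e_{j+2}$ is not northernmost. Going around, we find that the northernmost foot on $e_i$ belongs to $a_i$ for every $i$.

Since the feet on $e_i$ alternate, $n_i\geq n_{i-1}$ for all $i\in\mathbb Z/3\mathbb Z$. Hence all $n_i$ are equal to some $n$. The feet on each edge are then ordered as in $\Cc_n$, and this determines the system up to isotopy.
\end{proof}

\subsection{Conclusion}

\begin{theorem}[Completeness]\label{teo:completeness}
Let $V$ satisfy \eqref{eq:star}. Then $c\geq2-\chi$. If $c=2-\chi$, then $V$ is equivalent to some $\sH_g$. If $c=3-\chi$, then $V$ is equivalent to an entry of Table \ref{tab:families} or to its mirror image.
\end{theorem}

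\begin{proof}
Take $(\Gamma,\Cc)$ from Lemma \ref{lm:dual}, which also gives the inequality, and put $X=X(\Gamma,\Cc)$. If $c=2-\chi$, then $X$ is a closed connected surface whose exterior $V$ consists of handlebodies of positive genus. So $X$ is a Heegaard surface. By Waldhausen's theorem \cite{Wal}, $S^3$ has only one Heegaard surface of each genus up to isotopy, and $V$ is equivalent to some $\sH_g$.

Let $c=3-\chi$. By Lemmas \ref{lm:remove} and \ref{lm:alternating} and induction on the number of chords, $X$ is isotopic to some $X_n$ with trivial and corner tubes added. Passing to the mirror image, we may assume $n\geq0$.

{\sl Case $n\geq1$.} Let $Y_k$ be $X_n$ with $k$ trivial tubes. It has one page. By Lemma \ref{lm:tubes}(i), it comes from a theta system containing $\Cc_n$, which has a cross chord in every region. By Lemma \ref{lm:tubes}(ii), adding a tube of either kind to $Y_k$ gives $Y_{k+1}$. Hence $X$ is isotopic to some $Y_k$, and $V$ is equivalent to $\sT_{n,k}$.

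{\sl Case $n=0$.} Among all ways to obtain $X$ from $X_0$ by adding tubes, choose one with the fewest corner tubes. Suppose two corner tubes lie in the same sector, and add these two first. By Lemma \ref{lm:tubes}(i), the first provides a cross chord in the corresponding region. By Lemma \ref{lm:tubes}(ii), the second can then be replaced by a trivial tube, contradicting our choice.

So each sector contains at most one corner tube. According as there are $0$, $1$, $2$ or $3$ corner tubes, $X$ is the complex defining $\sA_{p,q,r}$ with $0\leq p\leq q\leq r$, $\sB_{p,q}$ with $p,q\geq0$, $\sC_k$ or $\sD_k$. It remains to exclude $p=0$ in the first case and $q=0$ in the second. In both, $X$ would have a disk page whose boundary runs once along $K$. By \eqref{eq:page}, applied to $(\Gamma,\Cc)$, this page would contain one edge of $\Gamma$ and no chord. But every edge of $\Gamma$ carries a foot.
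\end{proof}

\section{No duplicates in the tables}\label{sec:uniqueness}

\begin{lemma}\label{lm:type}
The entries of Table \ref{tab:families} have components of the genera stated there.
\end{lemma}

\begin{proof}
The complement of $X_0$ has three components, one for each sector. A trivial tube merges no components, while a corner tube in one sector joins the components containing the other two. So $\sA_{p,q,r}$ has three components, $\sB_{p,q}$ has two, and $\sC_k$, $\sD_k$ are connected. In $D(\Theta,\Cc_n)$, $n\geq1$, the over-edges connect all vertices in each region $R_j$, and the under-edge of a chord in $R_j$ joins $R_{j-1}$ to $R_{j+1}$. So $\sT_{n,k}$ is connected. In the connected cases the genus is $1-\chi=c-2$.

Each component of $\sA_{p,q,r}$ is bounded by copies of two of the pages and an annulus, which gives the genera $p+q$, $p+r$, $q+r$. In $\sB_{p,q}$, the component meeting the sector of the corner tube is bounded by an annulus and a copy of the page of genus $p$ with two boundary circles. Its genus is $p+1$. Since $\chi=1-2p-2q$, the other component has genus $p+2q$.
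\end{proof}

\begin{corollary}\label{cor:type}
The handlebody-links $\sA_{p,q,r}$, $\sB_{p,q}$ and $\sH_g$ have pairwise distinct types, and none of them is a handlebody-knot.
\end{corollary}

\begin{proof}
The three genera of $\sA_{p,q,r}$ determine $p,q,r$. The two genera of $\sB_{p,q}$ satisfy $p+1<p+2q$ and determine $p,q$. The two genera of $\sH_g$ are equal.
\end{proof}

The type does not separate handlebody-knots of the same genus, such as $6_1,6_2,6_3$ in Table \ref{tab:six}. These hard cases are dealt with in Section \ref{sec:hard}.

\section{Irreducibility and non-splittability}\label{sec:irreducibility}

Let $V$ be an entry of Table \ref{tab:families} and $X$ its complex. The exterior $E=E(V)$ is a regular neighborhood of $X$. So $E=U\cup W$, where $W$ is an $I$-bundle over the union of the pages, glued to the solid torus $U$ along the annuli $A$ lying over the boundaries of the pages. The rest of $\partial U$ consists of one annulus for each sector, and these \emph{sector annuli} lie in $\partial E$.

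The annuli $A$ are $\pi_1$-injective in $U$, as they run along $K$, and in $W$, as no page is a disk. Hence the lifts of $A$, which are strips, cut the universal cover $\widetilde E$ into pieces of two kinds.
\begin{itemize}
\item A \emph{binding piece} is a copy of $D^2\times\mathbb R$. Its boundary consists of three lifts of $A$ alternating with three lifts of sector annuli. The latter are its \emph{faces}.
\item A \emph{page piece} is a copy of $\widetilde F\times[0,1]$, where $\widetilde F$ is the universal cover of a page. Its \emph{faces} are $\widetilde F\times\{0\}$ and $\widetilde F\times\{1\}$.
\end{itemize}
The graph $\Tr$ with a vertex for each piece and an edge for each lift of $A$ is a tree, and each edge joins a binding vertex to a page vertex. For a component $P$ of $\partial\widetilde E$, let $\Tr_P$ be the subtree formed by the pieces and strips that meet $P$.

\begin{lemma}\label{lm:cover}
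$\widetilde E$ is contractible. Each component $P$ of $\partial\widetilde E$ is a plane and contains at most one face of each piece. Each page vertex lies in exactly two of the subtrees $\Tr_P$, and each of these two contains all edges at that vertex.
\end{lemma}

\begin{proof}
The pieces and strips are contractible and are assembled along a tree, so $\widetilde E$ is contractible.

The surface $P$ is a union of faces glued along lines. Form the connected graph with a vertex for each of these faces and an edge for each of these lines. Its natural map to $\Tr$ is locally injective. Indeed, the two boundary lines of a face of a binding piece lie on different strips, and a face of a page piece has exactly one boundary line on each strip of that piece. A locally injective map from a connected graph to a tree is an embedding. So $P$ contains at most one face of each piece, and it is assembled from contractible faces along a tree, hence is a plane. The last assertion follows, since a page piece has two faces and each meets all its strips.
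\end{proof}

\begin{corollary}\label{cor:irreducible}
Each $\sH_g$ and each entry of Table \ref{tab:families} is irreducible. Their crossing numbers are $2-\chi$ and $3-\chi$, respectively.
\end{corollary}

\begin{proof}
In all cases $\pi_2(E)=0$ and $\partial E$ is $\pi_1$-injective in $E$. This is Lemma \ref{lm:cover} for the entries of the table, and $E(\sH_g)$ is a thickened surface of positive genus. A splitting sphere would separate components of $\partial E$, and so be non-zero in $H_2(E)$, contradicting $\pi_2(E)=0$. A sphere meeting $V$ in an essential disk would meet $E$ in a compressing disk of $\partial E$. Hence $V$ is irreducible and is not the trivial knot.

Theorem \ref{teo:completeness} now gives $c\geq2-\chi$. Equality is impossible for the entries of the table, by Corollary \ref{cor:type}. The diagrams of Subsection \ref{subsec:families} give the upper bounds.
\end{proof}

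\section{Hard cases}\label{sec:hard}

\subsection{An invariant system of curves}
Keep the notation of Section \ref{sec:irreducibility}, and let $\Lambda\subset\partial V=\partial E$ be the union of the cores of the sector annuli. An essential simple closed curve $\gamma\subset\partial E$ determines a conjugacy class of non-trivial covering transformations of $\widetilde E$. Call $\gamma$ \emph{triple} if these preserve at least three components of $\partial\widetilde E$. This property is invariant under homeomorphisms of exteriors.

\begin{lemma}\label{lm:triple}
A curve $\gamma$ is triple if and only if it is isotopic in $\partial E$ to a component of $\Lambda$.
\end{lemma}

\begin{proof}
A component of $\Lambda$ is represented by a covering transformation preserving a binding piece and one of its faces. It also preserves the cyclic order of the three faces, hence each of them. By Lemma \ref{lm:cover}, they lie in three different components of $\partial\widetilde E$.

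Conversely, let $\gamma$ be triple. Choose the covering transformation $\varphi$ so that it translates a lift of $\gamma$, and let $P$ be the component of $\partial\widetilde E$ containing this lift. We use the standard dichotomy for an automorphism of a tree without inversions \cite[Section I.6.4]{Ser}. Either it translates an axis, which is contained in every invariant subtree, or its fixed points form a subtree, which meets every invariant subtree.

If $\varphi$ has an axis in $\Tr$, or if its fixed set is a single page vertex, then some page vertex lies in every $\varphi$-invariant subtree. By Lemma \ref{lm:cover}, $\varphi$ then preserves at most two components of $\partial\widetilde E$. So the fixed subtree contains a binding vertex. It also contains a vertex $w$ of $\Tr_P$. If $w$ is a page vertex, then it has a fixed neighbor, which is a binding vertex and lies in $\Tr_P$ by Lemma \ref{lm:cover}.

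In any case, $\varphi$ preserves a binding piece meeting $P$, and therefore the unique face of that piece in $P$. Since $P$ is simply connected, $\gamma$ is homotopic in $\partial E$ into a sector annulus. Being simple and essential, it is isotopic to the core of that annulus.
\end{proof}

The \emph{framing} of a curve in $\partial V$ is its linking number with a parallel copy in $\partial V$.

\begin{lemma}\label{lm:hard}
The handlebody-knots $\sC_k$, $\sD_k$, $\sT_{n,k}$ are mutually inequivalent, up to mirror image, and each $\sT_{n,k}$ is chiral.
\end{lemma}

\begin{proof}
Each of them has a single page $F$, with $\chi(F)=3-c$. The components of $\partial V-\Lambda$ are homeomorphic to covers of the interior of $F$. If $c\geq4$, none of them is an annulus, so no two components of $\Lambda$ are isotopic. If $c=3$, then $V=\sT_{1,0}$ and $\Lambda$ is connected. By Lemma \ref{lm:triple}, a homeomorphism of $S^3$ taking one of these handlebody-knots to another can thus be isotoped to take $\Lambda$ to $\Lambda$. It preserves framings if it preserves orientation, and changes their sign otherwise.

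The curves $\Lambda$ are parallel on $\partial U$ to $X\cap\partial U$, which is unaffected by tubes, and the framings given by $\partial V$ and $\partial U$ agree. By \eqref{eq:slope} we obtain the following values.
\begin{center}
\begin{tabular}{c|c|c}
$V$ & components of $\Lambda$ & framing of each\\
\hline
$\sC_k$, $\sD_k$ & $3$ & $0$\\
$\sT_{n,k}$, $3\nmid n$ & $1$ & $\pm6n$\\
$\sT_{n,k}$, $3\mid n$ & $3$ & $\pm2n/3$
\end{tabular}
\end{center}
These data determine $n$, separate $\sT_{n,k}$ from the other two families, and show that $\sT_{n,k}$ is chiral. Within each family, $k$ is then determined by the genus.

It remains to tell $\sC_k$ from $\sD_{k'}$, which we do by counting the components of $\partial V-\Lambda$. Let $F_j^-$ and $F_j^+$ be the sides of the $j$-th disk of $X_0$ facing $R_{j-1}$ and $R_j$, respectively. The outside of a corner tube in the sector of $R_j$ joins $F_j^+$ to $F_{j+1}^-$, and its inside joins $F_j^-$ to $F_{j+1}^+$. Trivial tubes join no two different sides. With corner tubes for $j=1,2$ there are two components, one containing $F_1^+,F_2^-,F_3^+$ and one containing $F_1^-,F_2^+,F_3^-$. The corner tube for $j=3$ joins $F_3^+$ to $F_1^-$. So $\partial V-\Lambda$ has two components for $\sC_k$ and one for $\sD_{k'}$.
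\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{teo:bound} and \ref{teo:families}]
Theorem \ref{teo:completeness} and Corollary \ref{cor:irreducible} give the inequality and both lists. By Corollary \ref{cor:type} and Lemma \ref{lm:hard}, there are no repetitions and the $\sT_{n,k}$ are chiral. The reflection $\rho$ takes the complex of $\sA_{p,q,r}$, $\sB_{p,q}$, $\sC_k$ or $\sD_k$ to $X_0$ with the same numbers of tubes on the same pages and in the same sectors. So these are achiral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:six}]
Let $V$ be irreducible with $\chi\leq-3$ and $c\leq6$. Then $c\leq3-\chi$. If $c=2-\chi$, then $V$ is $\sH_g$ with $5\leq 2g\leq6$, so $g=3$. This link is achiral by Waldhausen's theorem. Otherwise $c=3-\chi$, which forces $c=6$ and $\chi=-3$. The entries of Table \ref{tab:families} with $c=6$ are $\sC_1$, $\sD_0$, $\sT_{2,0}$, $\sB_{0,2}$, $\sB_{1,1}$ and $\sA_{1,1,1}$.
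\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:reducible}]
If $V$ satisfied \eqref{eq:star}, it would be irreducible by Theorem \ref{teo:completeness} and Corollary \ref{cor:irreducible}. So $V$ has a composite minimal diagram. Stretching the separating vertex into an edge gives a minimal diagram of connectivity one. Its two parts represent handlebody-links $V_1,V_2$ of which $V$ is a $1$-sum, and $c(V)\geq c(V_1)+c(V_2)$. Conversely, a $1$-sum depends only on the two components being joined. So joining minimal diagrams of $V_1$ and $V_2$ by a suitable arc without crossings gives a diagram of $V$, and $c(V)\leq c(V_1)+c(V_2)$.
\end{proof}

\begin{remark}
Theorem \ref{teo:reducible} produces all non-split reducible handlebody-links with $\chi\leq-3$ and $c\leq 6$ from handlebody-links of larger Euler characteristic. We do not decide when two such $1$-sums are equivalent. Nor do we classify the case $c=4-\chi$, which contains the six-crossing entries of \cite{BPPW26} and the seven-crossing case with $\chi=-3$.
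\end{remark}

\section*{Appendix}

Here are chord systems for the entries of Table \ref{tab:six}. The rule preceding Lemma \ref{lm:diagram} turns each of them into a minimal diagram. The chords are numbered $1,\dots,6$, and the feet on each edge $e_j$ are listed from north to south. A number is barred if the chord leaves $e_j$ into $R_{j-1}$, and unbarred if it leaves into $R_j$.
\[
\begin{array}{c|c|c|c}
 & e_1 & e_2 & e_3\\
\hline
\rule{0pt}{2.6ex}6_1 & \bar1\,2\,\bar1 & \bar2\,\bar3\,4\,\bar3 & \bar4\,5\,\bar6\,5\,\bar6\\
6_2 & \bar1\,2\,\bar1\,\bar6 & \bar2\,\bar3\,4\,\bar3 & \bar4\,\bar5\,6\,\bar5\\
6_3 & 1\,\bar3\,4\,\bar6 & 2\,\bar1\,5\,\bar4 & 3\,\bar2\,6\,\bar5\\
6_4 & \bar1\,2\,\bar1 & \bar2 & 3\,\bar4\,3\,\bar4\,5\,\bar6\,5\,\bar6\\
6_5 & \bar1\,2\,\bar1\,3\,\bar4\,3\,\bar4 & \bar2 & 5\,\bar6\,5\,\bar6\\
6_6 & 1\,\bar2\,1\,\bar2 & 3\,\bar4\,3\,\bar4 & 5\,\bar6\,5\,\bar6
\end{array}
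\]
For $6_7$ the graph is a circle with feet $1\,\bar2\,1\,\bar2\,3\,\bar4\,3\,\bar4\,5\,\bar6\,5\,\bar6$, the bar indicating the side.

Theorems \ref{teo:bound} and \ref{teo:families} can be checked against the known tables where they overlap. For $(\chi,c)=(0,2)$ and $(0,3)$ they give the Hopf link and the trefoil $\sT_{1,0}$. For $(-1,4)$ they give $\sC_0$ and $\sB_{0,1}$, which must be the entries $4_1$ of \cite{IKMS} and of \cite{BPPW23}. For $(-2,4)$ and $(-2,5)$ they give only $\sH_2$ and $\sT_{1,1}$, in agreement with the entries $4_1$ and $5_1$ of \cite{BPPW26}. The exteriors of these last two have fundamental groups
\[
\langle s,t,u,v\mid [s,t][u,v]=1\rangle\quad\text{and}\quad\langle s,t,u,v\mid s^3=t^2u^2v^2\rangle .
\]
Counting with the character table of $A_5$ gives $5110$ and $4988$ conjugacy classes of homomorphisms to $A_5$, respectively. These are the values reported in \cite{BPPW26}.

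\end{document}
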